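\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Eg}{\mathbf{E}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\lambda}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

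\title[A short proof of the localization crossover]{A short proof of the localization crossover\\ for the continuous Anderson Hamiltonian in $1$-d}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Schr\"odinger operator with white noise potential on a segment of length $L$, near an energy $E$ which is either fixed or such that $1\ll E\ll L$. Dumaz and Labb\'e proved that its eigenfunctions are exponentially localized, and that the eigenvalues, marked by the positions and the shapes of the eigenfunctions, converge to an explicit Poisson process. We give a short proof of these results. A Cameron--Martin shift yields the finite volume density of states up to an error $5\sqrt L$, at all energies and for all separated boundary conditions, and the Minami estimate then follows from the strong Markov property. The shape is computed in boxes with random boundary conditions, where the phase is at equilibrium from the start. No transition density appears, so that Malliavin calculus and hypocoercivity are not needed.
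\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Anderson~\cite{Anderson} predicted that a random potential can confine the eigenfunctions of a Schr\"odinger operator to small regions of space. When this happens, distant parts of a large sample contribute almost independently to the spectrum, and the eigenvalues should look locally like a Poisson process. For a class of one-dimensional operators, localization was established by Goldsheid, Molchanov and Pastur~\cite{GMP} and Poisson statistics by Molchanov~\cite{Molchanov}. Minami~\cite{Minami} later obtained Poisson statistics for lattice models in any dimension.

This article concerns the operator $\cH_L=-\partial_x^2+\xi$ on a segment of length $L$, where $\xi$ is a white noise. Its spectrum was described by Dumaz and Labb\'e in three articles. The lowest eigenvalues are treated in~\cite{DLBottom}, and the delocalized energies $E\gtrsim L$ in~\cite{DLCritical}. The article~\cite{DL} deals with fixed energies (the \emph{Bulk} regime) and with energies $1\ll E\ll L$ (the \emph{Crossover} regime). There the statistics are Poisson, the eigenfunctions live on a scale of order $1$, respectively $E$, and their shapes converge in law. In the Crossover regime the limit is the exponential of a Brownian motion with drift, a shape first found by Rifkind and Vir\'ag~\cite{RV} in a critical discrete model.

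The proof in~\cite{DL}, which is the only one we know of, has two hard steps. One is the exponential convergence of the transition density of the Pr\"ufer phase, in supremum norm and uniformly in $E$, which is obtained by Malliavin calculus and hypocoercivity. The other is a Minami estimate, which comes from a fine analysis of the phases at two nearby energies. We prove the three theorems of~\cite{DL} without the first step, and we reduce the second one to a few lines. (One numerical constant has to be corrected, see Remark~\ref{Rk:Rate}.) The argument rests on four observations.

\begin{enumerate}
\item Shifting the energy is a Cameron--Martin shift of the noise. The finite volume density of states is therefore a covariance, and interlacing makes it almost additive in the volume. This gives, for all $L>0$, all $\gl\in\R$ and all separated boundary conditions,
\begin{equation}\label{Eq:Intro}
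\Big|\frac{d}{d\gl}\E\big[\#\{\gl_i\le\gl\}\big]-L\,n(\gl)\Big|\le 5\sqrt L\;,
\end{equation}
where $n$ is the density of states. As $n(E)\sim1/(2\pi\sqrt E)$, the error is negligible at large energies exactly when $E\ll L$.
\item When the phases at two energies meet modulo $\pi$, the eigenvalue count starts afresh with a new boundary condition. Since \eqref{Eq:Intro} holds for every length and every boundary condition, it implies the Minami estimate.
\item Averaging over the mean of the noise on a unit interval reduces the decay of the eigenfunctions to the growth of unconditioned solutions at a fixed energy.
\item Localized eigenfunctions do not feel the boundary conditions of the smaller boxes by which one approximates $\cH_L$. We draw these conditions from the invariant law of the phase. The law of a typical eigenfunction is then given by a change of variables in the plane.
\end{enumerate}

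\medskip

Let us indicate where the ingredients come from. The subdivision into boxes is that of~\cite{Molchanov,Minami}. From~\cite{DL} we keep the coordinates, the recentering by Jensen's inequality, the averaging of the fast phase, and the matching of eigenvalues by cut-off eigenfunctions and a first moment count. Trading a shift of the energy for a shift of the potential is Wegner's idea~\cite{Wegner}, see~\cite{FHLM} for Gaussian potentials; we have not found \eqref{Eq:Intro} in the literature. Point (3) is a finite volume form of spectral averaging~\cite{SW,KotaniSimon}, combined with the usual argument for small negative moments of transfer matrices~\cite{CKM}. Averaging over a boundary condition goes back to Carmona~\cite{Carmona}. The formula obtained in (4) is a relative of those of~\cite{GMP,RV,Ducatez,DL}, see also~\cite{DLDirac} for a Dirac operator.

Regarding (2), Pr\"ufer phases were used to count close eigenvalues in~\cite{SimsStolz,KillipStoiciu}, and Klopp~\cite{Klopp} deduced a Minami type estimate from a Wegner estimate and localization. The relative phase is restarted at its crossing times in~\cite{DL}, and in the work of Han~\cite{Han} on eigenvalue statistics for lattice models at fixed disorder. Both count crossings, and must then control the difference between the numbers of crossings and of eigenvalues. We restart the eigenvalue count itself, which leaves no such difference. As in~\cite{Han}, the number of boxes is sent to infinity after the volume.

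\section{Main results}\label{Sec:Main}

Let $\xi$ be the derivative of a two-sided Brownian motion $B$, and let $\cH_L=-\partial_x^2+\xi$ act on $(-L/2,L/2)$ with Dirichlet boundary conditions~\cite{FN}. We write $\gl_1<\gl_2<\ldots$ for its eigenvalues and $\varphi_i$ for its $L^2$-normalized eigenfunctions. Set
\begin{equation}\label{Eq:mnu}
m_\gl:=\sqrt{2\pi}\int_0^\infty u^{-1/2}e^{-2\gl u-u^3/6}du\;,\qquad
\nu_\gl:=\frac{\sqrt{2\pi}}{m_\gl}\int_0^\infty u^{1/2}e^{-2\gl u-u^3/6}du\;.
\end{equation}
The integrated density of states is $1/m_\gl$, see~\cite{FL,Halperin,FN}, so that the density of states is $n(\gl)=2\nu_\gl/m_\gl$. The substitution $u\to u/\gl$ shows that
\begin{equation}\label{Eq:Asymp}
m_\gl\sim\frac{\pi}{\sqrt\gl}\;,\qquad \nu_\gl\sim\frac1{4\gl}\;,\qquad n(\gl)\sim\frac1{2\pi\sqrt\gl}\;,\qquad\gl\to+\infty\;.
\end{equation}
We let $L\to\infty$ in one of two regimes, each with its own length scale $\Eg$ and rate $\gamma$:
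\begin{enumerate}
\item Bulk: $E\in\R$ is fixed, $\Eg:=1$ and $\gamma:=\nu_E/2$;
\item Crossover: $E=E(L)\to\infty$ with $E/L\to0$, $\Eg:=E$ and $\gamma:=1/8$.
\end{enumerate}

Let $\cM$ be the set of probability measures on $\R$ with the bounded Lipschitz distance, which metrizes weak convergence. If $0<\int(1+|t|)Y(t)^2dt<\infty$, the \emph{center of mass} and the \emph{shape} of the function $Y$ are
$$U(Y):=\frac{\int tY(t)^2dt}{\int Y(t)^2dt}\;,\qquad w(Y):=\frac{Y(U(Y)+t)^2\,dt}{\int Y(t)^2dt}\in\cM\;.$$
Extending $\varphi_i$ by zero, we put $U_i:=U(\varphi_i)$ and $w_i:=w(\varphi_i(\Eg\,\cdot))$. The three theorems below are due to Dumaz and Labb\'e~\cite{DL}.

\begin{theorem}[Poisson statistics]\label{Th:Poisson}
In both regimes, $\sum_i\delta_{(Ln(E)(\gl_i-E),\,U_i/L)}$ converges in law, for the vague topology, to a Poisson process on $\R\times[-1/2,1/2]$ with intensity $d\gl\otimes du$.
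\end{theorem}

\begin{theorem}[Exponential localization]\label{Th:Loc}
Fix $h>0$ and $\eps\in(0,\gamma)$. In both regimes, there are $q>0$ and random variables $c_i$ such that
$$\Big(\varphi_i(t)^2+\frac{\varphi_i'(t)^2}{\Eg}\Big)^{1/2}\le\frac{c_i}{\sqrt\Eg}\exp\Big(-(\gamma-\eps)\frac{|t-U_i|}{\Eg}\Big)\;,\qquad|t|\le L/2\;,$$
and
$$\limsup_{L\to\infty}\E\Big[\sum_{i:\;Ln(E)|\gl_i-E|\le h}c_i^q\Big]<\infty\;.$$
\end{theorem}

The last result involves a random function $Y$, and we write $\sigma$ for the law of $w(Y)$. In the Crossover regime, $\cB$ being a two-sided Brownian motion,
$$Y(t):=\exp\Big(-\frac{|t|}8+\frac{\cB(t)}{2\sqrt2}\Big)\;.$$
In the Bulk regime, let $\mu$ be the invariant density on $\R/\pi\Z$ of the phase at energy $E$; it is given by \eqref{Eq:mu} below with $\omega=1$ and $a=E-1$. Consider the adjoint diffusion
\begin{equation}\label{Eq:Adjoint}
\begin{split}
d\bar\theta&=\Big(-1-(E-1)\sin^2\bar\theta+3\sin^3\bar\theta\cos\bar\theta+\sin^4\bar\theta\,\frac{\mu'}{\mu}(\bar\theta)\Big)dt-\sin^2\bar\theta\,d\bar B\;,\\
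d\bar\rho&=\Big((E-1)\sin2\bar\theta-\frac32\sin^22\bar\theta+\sin^2\bar\theta-2\sin^3\bar\theta\cos\bar\theta\,\frac{\mu'}{\mu}(\bar\theta)\Big)dt+\sin2\bar\theta\,d\bar B\;.
\end{split}
\end{equation}
Draw $x\in[0,\pi)$ with density proportional to $\mu(x)\mu(\pi-x)\sin^2x$. Given $x$, run two independent copies of $(\bar\theta,\bar\rho)$ from $(x,0)$ and $(\pi-x,0)$. The two resulting processes $e^{\bar\rho/2}\sin\bar\theta$ define $(Y(-t))_{t\ge0}$ and $(Y(t))_{t\ge0}$ respectively. That $w(Y)$ is well defined is part of Lemma~\ref{Lem:Shape}.

\begin{theorem}[Shape]\label{Th:Shape}
In both regimes,
$$\cN_L:=\sum_{i\ge1}\delta_{(Ln(E)(\gl_i-E),\,U_i/L,\,w_i)}$$
converges in law to a Poisson process on $\R\times[-1/2,1/2]\times\cM$ with intensity $d\gl\otimes du\otimes\sigma$.
\end{theorem}

The topology here is generated by the integrals of bounded continuous functions whose support is bounded in the first coordinate. Theorem~\ref{Th:Poisson} follows from Theorem~\ref{Th:Shape} by forgetting the third coordinate.

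\begin{remark}\label{Rk:Rate}
In the arXiv version of~\cite{DL}, which is the one we consulted, the Crossover case of Theorem~\ref{Th:Loc} is stated with $1/2$ in place of $\gamma=1/8$. The rate meant there is the limit of $E\nu_E/2$, which equals $1/8$ by \eqref{Eq:Asymp}. No larger value is possible. Indeed, suppose that Theorem~\ref{Th:Loc} holds with some $\beta>1/8$ in place of $\gamma-\eps$. The function $\Psi(w):=\sup_{T\ge0}e^{2\beta T}w(\{|t|>T\})$ is lower semicontinuous on $\cM$, and $\Psi(w_i)\le c_i^2/\beta$. Theorem~\ref{Th:Shape} and Fatou's lemma give $\int\Psi^{q/2}d\sigma<\infty$. But $Y(t)^2=e^{-|t|/4+o(t)}$, so that $\Psi=\infty$ holds $\sigma$-almost surely.
\end{remark}

Section~\ref{Sec:Diff} fixes the coordinates and lists the classical facts that we use; no result of~\cite{DL} is assumed. In Section~\ref{Sec:Strategy} we state four propositions, one for each observation of the introduction, and deduce the theorems from them. The propositions are proved in Sections~\ref{Sec:WM}, \ref{Sec:Decay} and~\ref{Sec:Intensity}. The appendix contains the computations on the invariant measure.

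\section{The diffusions}\label{Sec:Diff}

\subsection{A common scale}
Set
$$\ell:=L/\Eg\;,\quad\omega:=\Eg^{3/2}\;,\quad a:=\sqrt\Eg\,(\gl-\Eg)\;,\quad\nb(a):=\sqrt\Eg\,n(\gl)\;.$$
The unitary map $\varphi\mapsto\sqrt\Eg\,\varphi(\Eg\,\cdot)$ turns $\sqrt\Eg\,(\cH_L-\Eg)$ into
$$H:=-\omega^{-1}\partial_t^2-\omega+\xi\qquad\text{on }(-\ell/2,\ell/2)\;,$$
where $\xi=dB/dt$ now stands for the rescaled noise, again a standard white noise. From now on $(a_i,\varphi_i)$ denote eigenpairs in these coordinates. The energy $E$ becomes $a_0:=E-1$ in the Bulk regime and $a_0:=0$ in the Crossover regime, and
\begin{equation}\label{Eq:NL}
\cN_L=\sum_i\delta_{(\ell\,\nb(a_0)(a_i-a_0),\;U(\varphi_i)/\ell,\;w(\varphi_i))}\;.
\end{equation}
In both regimes $\ell\to\infty$. They differ in that either $\omega=1$ or $\omega\to\infty$.

Fix $h>0$ and let $\Delta:=\{a:\ell\,\nb(a_0)|a-a_0|\le h\}$. Unless stated otherwise, constants $C$ and limits as $L\to\infty$ are uniform over $a\in\Delta$ and over initial and boundary conditions, and $L$ is large. By \eqref{Eq:mnu} and \eqref{Eq:Asymp}, $\nb(a)$ tends to a positive constant, and
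\begin{equation}\label{Eq:Unif}
|\Delta|\le C/\ell\;,\qquad m_\gl/\Eg\le C\;,\qquad\Eg\,\nu_\gl/2\to\gamma\;.
\end{equation}

\subsection{Phase and amplitude}
With $z:=y'/\omega$, the eigenvalue equation at energy $a$ reads
\begin{equation}\label{Eq:yz}
dy=\omega z\,dt\;,\qquad dz=-(\omega+a)y\,dt+y\,dB\;.
\end{equation}
It makes sense for every continuous path $B$, because $(y,z-By)$ solves a linear ODE. Write $z+iy=re^{i\theta}$. It\^o's formula gives
\begin{align}
d\theta&=(\omega+a\sin^2\theta+\sin^3\theta\cos\theta)\,dt-\sin^2\theta\,dB\;,\label{Eq:theta}\\
d\ln r&=b(\theta)\,dt+\tfrac12\sin2\theta\,dB\;,\qquad b(\theta):=\tfrac18-\tfrac a2\sin2\theta-\tfrac14\cos2\theta+\tfrac18\cos4\theta\;.\label{Eq:r}
\end{align}
The symbol $\E_x$ refers to the solution on $\R$ with $\theta(0)=x$ and $r(0)=1$. Differentiating $r^2\partial\theta=z\,\partial y-y\,\partial z$ in time, we find for this solution
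\begin{equation}\label{Eq:Deriv}
\partial_x\theta(t)=\frac1{r(t)^2}\;,\qquad\partial_a\theta(t)=\frac1{r(t)^2}\int_0^ty^2\;,\qquad t\in\R\;.
\end{equation}
The process $(-\theta(-t),r(-t))$ solves the same equations with the noise $\xi(-\cdot)$. We call this symmetry \emph{reflection}.

Let $\cT(s,t)$ be the matrix that maps $(y,z)(s)$ to $(y,z)(t)$. For an interval $J$, set $R_J:=\sup_{s,t\in J}\|\cT(s,t)\|\ge1$, so that $r(t)\le R_J\,r(s)$ for all $s,t\in J$ and all solutions. Since $\det\cT=1$, we have $R_J\le\sup_J(r_1^2+r_2^2)$, where $r_1,r_2$ are the amplitudes of the solutions that start from the two basis vectors at the left end of $J$. The coefficients of \eqref{Eq:r} are bounded and do not involve $\omega$. Hence, for all $p,T>0$,
\begin{equation}\label{Eq:R}
\E[R_J^p]\le C_{p,T}\qquad\text{whenever }|J|\le T\;.
\end{equation}

\subsection{Boundary conditions}
Let $I$ be a bounded interval. We denote by $H_I$ the operator $-\omega^{-1}\partial_t^2-\omega+\xi$ on $I$, with boundary conditions $\theta\equiv x$ at the left end and $\theta\equiv x'$ at the right end, modulo $\pi$. The Dirichlet case is $x=x'=0$. The following facts belong to Sturm--Liouville theory, see~\cite{Weidmann}, and~\cite{FN,DLLine} for white noise. The domain of $H_I$ consists of the functions $y$ that satisfy the boundary conditions, for which $y$ and $y'/\omega-By$ are absolutely continuous, and whose image lies in $L^2(I)$. The operator is self-adjoint and bounded below, with discrete and simple spectrum. Let $N_I(a)$ be the number of eigenvalues in $(-\infty,a]$, and $N_I(A)$ the number of those in a set $A$. In the Dirichlet case, $N_I(a)$ is the integer part of $\theta/\pi$ at the right end, for the phase started from $0$ at the left end. Finally we have \emph{interlacing}: changing one boundary condition, or adding a Dirichlet condition at an interior point, is a rank one perturbation of the resolvent, and changes $N_I(a)$ by at most $1$.

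\subsection{Rotation time and invariant measure}
The phase crosses $\pi\Z$ only upwards, and the successive crossings form a renewal process. The mean time to go from $0$ to $\pi$ is $m_\gl/\Eg$. This is the classical formula of~\cite{FL,Halperin,FN}, in our unit of length. By the elementary renewal theorem, for every $a\in\R$,
\begin{equation}\label{Eq:IDS}
\lim_{t\to\infty}\frac1t\,\E[N_{(0,t)}(a)]=\frac{\Eg}{m_\gl}\;,
\end{equation}
and the derivative in $a$ of the right-hand side is $\nb(a)$. The next lemma is read off an explicit formula, see Appendix~\ref{App}.

\begin{lemma}[Invariant measure]\label{Lem:mu}
The phase modulo $\pi$ has a smooth positive invariant probability density $\mu_a$, and $\int_0^\pi b\,\mu_a=\Eg\,\nu_\gl/2$. As $L\to\infty$, $\mu_a$ converges uniformly to $\mu$, where $\mu:=\mu_{a_0}$ in the Bulk regime and $\mu:=1/\pi$ in the Crossover regime.
\end{lemma}

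\section{Strategy of proof}\label{Sec:Strategy}

\subsection{Counting eigenvalues}
The first two propositions are not asymptotic. They hold at all energies, for all bounded intervals $I$ and for all boundary conditions $x,x'$.

\begin{proposition}[Wegner estimate]\label{Prop:Wegner}
The function $a\mapsto\E[N_I(a)]$ is smooth, and
$$\big|\partial_a\E[N_I(a)]-|I|\,\nb(a)\big|\le5\sqrt{|I|}\;,\qquad a\in\R\;.$$
\end{proposition}

\begin{proposition}[Minami estimate]\label{Prop:Minami}
For every bounded interval $A$,
$$\E\Big[\binom{N_I(A)}2\Big]\le W^2\;,\qquad\text{where }W:=\int_A\Big(|I|\,\nb(a)+5\sqrt{|I|}\Big)da\;.$$
\end{proposition}

In particular, if $|I|=\ell/k$ with $k$ fixed, then as $L\to\infty$
\begin{equation}\label{Eq:Moments}
\E[N_I(\Delta)]\to\frac{2h}k\;,\qquad\limsup\E\Big[\binom{N_I(\Delta)}2\Big]\le\Big(\frac{2h}k\Big)^2\;.
\end{equation}

\subsection{Exponential decay}
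Fix $\beta\in(0,\gamma)$. For a normalized eigenfunction $\varphi$ of $H_I$, with amplitude $r_\varphi=(\varphi^2+(\varphi'/\omega)^2)^{1/2}$, define
$$c(\varphi):=\sup_{t\in I}\,r_\varphi(t)\,e^{\beta|t-U(\varphi)|}\;.$$

\begin{proposition}[Exponential decay]\label{Prop:Decay}
There exist $q,C>0$ such that, for $1\le|I|\le\ell$ and all boundary conditions, the eigenpairs of $H_I$ satisfy $\E\big[\sum_{a_i\in\Delta}c(\varphi_i)^q\big]\le C$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Th:Loc}]
Take $H_I=H$, $\beta=\gamma-\eps$ and $c_i=c(\varphi_i)$, and return to the original coordinates.
\end{proof}

\subsection{Poisson statistics}
We say that $H_I$ has \emph{stationary boundary conditions} if $x$ and $-x'$ are random with density $\mu$, and if $x,x',\xi$ are independent. By conditioning, the previous propositions apply to this case too. Let $\cN_I$ be defined by \eqref{Eq:NL} from the eigenpairs of $H_I$, and set $\cX:=[-h,h]\times[-1/2,1/2]\times\cM$.

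\begin{proposition}[Intensity]\label{Prop:Intensity}
Fix an interval $K\subset[-1/2,1/2]$ of positive length, and endow $I=\ell K$ with stationary boundary conditions. For every bounded continuous $f:\cX\to\R$,
$$\E\Big[\int_\cX f\,d\cN_I\Big]\longrightarrow\int_\cX f(\gl,u,w)\,\un_K(u)\,d\gl\,du\,\sigma(dw)\;.$$
\end{proposition}

\begin{proof}[Proof of Theorems \ref{Th:Poisson} and \ref{Th:Shape}]
Let $f\ge0$ be bounded and continuous on $\R\times[-1/2,1/2]\times\cM$, with support in $\cX$; recall that $h$ is arbitrary. By the Laplace functional criterion on Polish spaces~\cite[Theorem 4.11]{Kallenberg}, it is enough to prove that
\begin{equation}\label{Eq:Laplace}
\E\big[e^{-\cN_L(f)}\big]\to e^{-\Lambda}\;,\qquad\Lambda:=\int(1-e^{-f})\,d\gl\,du\,d\sigma\;.
\end{equation}
Fix $k\ge1$ and cut $[-1/2,1/2]$ into intervals $K_1,\ldots,K_k$ of equal length. Endow the boxes $I_j:=\ell K_j$ with independent stationary boundary conditions. The measures $\cN_{I_j}$ are then independent, and we call $\bar\cN$ their sum. Put $N:=\cN_L(\cX)$ and $\bar N:=\bar\cN(\cX)$.

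\smallskip
\emph{Step 1: every atom of $\bar\cN$ is close to an atom of $\cN_L$.} Let $\cG$ be the event on which:
\begin{enumerate}[label=(\roman*)]
\item every eigenfunction $\psi$ of a box, with eigenvalue in $\Delta$, satisfies $c(\psi)\le\ell$ and has its center of mass at distance at least $\sqrt\ell$ from the ends of the box;
\item no eigenvalue of a box lies within $\ell^{-2}$ of the endpoints of $\Delta$;
\item the eigenvalues of $H$ in $\Delta$ are at least $\ell^{-2}$ apart.
\end{enumerate}
Then $\P(\cG)\to1$. For (i), use Proposition~\ref{Prop:Decay} with Markov's inequality, and the fact that the limit in Proposition~\ref{Prop:Intensity} gives no mass to $\{u\in\partial K\}$. For (ii), use Proposition~\ref{Prop:Wegner}. For (iii), cover $\Delta$ by $O(\ell)$ intervals of length $2\ell^{-2}$ that overlap by halves. By Proposition~\ref{Prop:Minami}, each of them contains two eigenvalues with probability $O(\ell^{-2})$.

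We work on $\cG$. Let $(a,\psi)$ be an eigenpair of a box with $a\in\Delta$. Let $\chi$ be a smooth cut-off function, compactly supported in the box, equal to $1$ at distance more than $1$ from its ends, and with $|\chi|+|\chi'|+|\chi''|\le C$. Then $\chi\psi$ lies in the domain of $H$, and $(H-a)(\chi\psi)=-(\chi''\psi+2\chi'\psi')/\omega$. By (i), and since $\omega\ge1$,
$$\|\psi-\chi\psi\|_2+\|(H-a)(\chi\psi)\|_2\le\eta:=C\ell\,e^{-\beta\sqrt\ell}\;.$$
If $P$ is the spectral projection of $H$ on $[a-\ell^{-3},a+\ell^{-3}]$, it follows that $\|\psi-P\psi\|_2\le\ell^3\eta\to0$. This interval therefore contains an eigenvalue of $H$. The interval lies in $\Delta$ by (ii), so the eigenvalue is unique by (iii). With a suitable sign, the associated eigenfunction $\varphi$ satisfies $\|\varphi-\psi\|_2\le2\ell^3\eta$. Hence $\|\varphi^2-\psi^2\|_1\le4\ell^3\eta$, and the centers of mass and the shapes of $\varphi$ and $\psi$ are within $C\ell^4\eta$ of each other.

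We have thus sent every atom of $\bar\cN$ in $\cX$ to an atom of $\cN_L$ in $\cX$ at distance $O(\ell^{-2})$. This map is injective, because the functions $\psi$ are orthonormal.

\smallskip
\emph{Step 2: there are no other atoms.} We have $N\ge\bar N$ on $\cG$. By \eqref{Eq:Moments}, $\E[N-\bar N]\to0$ and $\bar N$ is bounded in $L^2$. Therefore
$$\P(N>\bar N)\le\E[(N-\bar N)_+]\le\E[N-\bar N]+\E[\bar N\un_{\cG^c}]\to0\;,$$
and the map of Step 1 is a bijection with probability tending to $1$. Along any sequence $L\to\infty$, the intensities of $\bar\cN$ on $\cX$ converge weakly, so they are tight. Up to an event of arbitrarily small probability, the atoms of $\bar\cN$ in $\cX$ are thus bounded in number and lie in a fixed compact set. As $f$ is continuous, $\cN_L(f)-\bar\cN(f)\to0$ in probability.

\smallskip
\emph{Step 3: conclusion.} For numbers $p_i\in[0,1]$ we have $0\le\prod_i(1-p_i)-1+\sum_ip_i\le\sum_{i<i'}p_ip_{i'}$. Consequently
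$$0\le\E\big[e^{-\cN_{I_j}(f)}\big]-1+\E\big[\cN_{I_j}(1-e^{-f})\big]\le\E\Big[\binom{N_{I_j}(\Delta)}2\Big]\;.$$
Let $\Lambda_j\le2h/k$ be the contribution of $u\in K_j$ to $\Lambda$. Since $0\le e^{-\Lambda_j}-1+\Lambda_j\le\Lambda_j^2$, Proposition~\ref{Prop:Intensity} and \eqref{Eq:Moments} give $\limsup|\E[e^{-\cN_{I_j}(f)}]-e^{-\Lambda_j}|\le(2h/k)^2$. By independence and Step 2,
$$\limsup_{L\to\infty}\Big|\E\big[e^{-\cN_L(f)}\big]-e^{-\Lambda}\Big|\le\frac{4h^2}k\;.$$
Letting $k\to\infty$ proves \eqref{Eq:Laplace}.
\end{proof}

\section{Wegner and Minami estimates}\label{Sec:WM}

\begin{proof}[Proof of Proposition \ref{Prop:Wegner}]
Write $\xi(I)$ for the increment of $B$ over $I$. Raising the energy by $\delta$ has the same effect as replacing $\xi$ by $\xi-\delta$. The Cameron--Martin formula gives
$$\E[N_I(a+\delta)]=\E\Big[N_I(a)\,e^{-\delta\xi(I)-\delta^2|I|/2}\Big]\;.$$
The variable $N_I(a)$ is square integrable, since the coefficients of \eqref{Eq:theta} are bounded for given $\omega$ and $a$. The right-hand side is therefore smooth in $\delta$, and
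\begin{equation}\label{Eq:Cov}
\partial_a\E[N_I(a)]=-\E\big[N_I(a)\,\xi(I)\big]\;.
\end{equation}
Call this quantity $p_t(a)$ when $|I|=t$ and the boundary conditions are Dirichlet. Cut an interval of length $2t$ into two halves. By interlacing, its counting function is the sum of those of the halves up to an error at most $1$. Moreover, the counting function of one half is independent of the noise in the other. So \eqref{Eq:Cov} yields $|p_{2t}-2p_t|\le\sqrt{2t}$, that is,
$$\Big|\frac{p_{2t}(a)}{2t}-\frac{p_t(a)}t\Big|\le\frac1{\sqrt{2t}}\;.$$
It follows that $p_{2^jt}/(2^jt)$ converges uniformly on $\R$ as $j\to\infty$, and by \eqref{Eq:IDS} the limit is $\nb$. Summing the geometric series, we get $|p_t-t\,\nb|\le(1+\sqrt2)\sqrt t$. Finally, changing the two boundary conditions changes $N_I(a)$ by at most $2$, and thus changes \eqref{Eq:Cov} by at most $2\sqrt{|I|}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Minami}]
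Let $I=(0,t)$ and $N:=N_I(A)$. A given energy is almost surely not an eigenvalue, by Proposition~\ref{Prop:Wegner}, so we may take $A=(a,a']$. Let $\theta_a\le\theta_{a'}$ be the phases at these two energies, both started from $x$. The phase is continuous and increasing in the energy by \eqref{Eq:Deriv}, so that $N$ is the number of points of $x'+\pi\Z$ in $(\theta_a(t),\theta_{a'}(t)]$.

For $j\ge1$, let $\tau_j$ be the first time at which $\theta_{a'}-\theta_a=j\pi$. If $N>j$, then $\theta_{a'}(t)-\theta_a(t)>j\pi$, and so $\tau_j<t$. Conversely, suppose that $\tau_j<t$. After time $\tau_j$, the processes $\theta_a$ and $\theta_{a'}-j\pi$ are the phases at energies $a$ and $a'$ started from a common value. Therefore $N=j+N_j$, where $N_j$ counts the eigenvalues in $A$ of the operator on $(\tau_j,t)$ with boundary conditions $\theta_a(\tau_j)$ and $x'$. We have shown that
$$(N-j)_+=\un_{\{\tau_j<t\}}N_j\qquad\text{and}\qquad\{\tau_j<t\}\subset\{N\ge j\}\;.$$
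By Proposition~\ref{Prop:Wegner}, the mean number of eigenvalues in $A$ is at most $W$ for every interval of length at most $t$ and all boundary conditions. The strong Markov property at $\tau_j$ gives $\E[(N-j)_+]\le W\,\P(N\ge j)$. Summing over $j\ge1$, we obtain $\E[\binom N2]\le W\,\E[N]\le W^2$.
\end{proof}

\section{Exponential decay}\label{Sec:Decay}

\subsection{Two estimates at a fixed energy}

\begin{lemma}[Growth of the amplitude]\label{Lem:Growth}
There exist $q\in(0,1)$ and $\delta,C>0$ such that, for all $t\ge0$,
$$\E_x\big[r(t)^{-q}\big]\le Ce^{-(q\beta+\delta)t}\;,\qquad\E_x\Big[\sup_{0\le s\le t}\Big(e^{\beta(t-s)}\frac{r(s)}{r(t)}\Big)^q\Big]\le C\;.$$
\end{lemma}

\begin{proof}
By \eqref{Eq:r}, $F_x(t):=\E_x[\ln r(t)]=\E_x\int_0^tb(\theta)$. Let $\tau$ be the hitting time of $\pi\Z$. The phase passes through $x\in[0,\pi)$ on its way from $0$ to $\pi$, so that $\E_x[\tau]\le m_\gl/\Eg\le C$. The strong Markov property gives $F_0(t)=\E_x\int_\tau^{\tau+t}b(\theta)$, whence $|F_x(t)-F_0(t)|\le2\|b\|_\infty\E_x[\tau]\le C$. By Lemma~\ref{Lem:mu}, the average of $F_x(t)$ against $\mu_a(x)dx$ is $t\,\Eg\nu_\gl/2$. Therefore $F_x(t)\ge t\,\Eg\nu_\gl/2-C$ for all $x$.

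By \eqref{Eq:Unif} and since $\beta<\gamma$, we can fix $T$ such that $F_x(T)\ge\beta T+2$. The inequality $e^{-v}\le1-v+v^2e^{|v|}$ and \eqref{Eq:R} give, for $q$ small enough,
$$\E_x\big[r(T)^{-q}\big]\le1-q(\beta T+2)+Cq^2\le e^{-q(\beta T+1)}\;.$$
The first bound follows, with $\delta=q/T$, from the Markov property at the multiples of $T$ and from \eqref{Eq:R}.

For the second bound, let $j\le t$ be a non-negative integer. On $J:=[(t-j-1)_+,t-j]$ we have $r(s)/r(t)\le R_J\,r(t-j)/r(t)$. By the Markov property at time $t-j$, the supremum over $J$ contributes at most $Ce^{q\beta(j+1)}e^{-(q\beta+\delta)j}$, which is summable in $j$.
\end{proof}

\begin{lemma}[Local mass]\label{Lem:Mass}
Let $J=[u,u+1]$ and $M_J:=1+\sup_J|B-B(u)|$. For every continuous path $B$ and every solution of \eqref{Eq:yz}, we have $\sup_Jr\le CM_JR_J\|y\|_{L^2(J)}$.
\end{lemma}

\begin{proof}
We may assume that $u=0$ and $B(0)=0$. Fix a non-zero smooth function $\chi$ with compact support in $(0,1)$. We have $(z-By)'=-(\omega+a)y-\omega Bz$. The derivative of $\chi^2y(z-By)$ has zero integral, which means that
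$$\int\chi^2z^2=\int\Big(\big(1+\frac a\omega\big)\chi^2y^2+2\chi^2Byz-\frac2\omega\chi\chi'y(z-By)\Big)\;.$$
With norms in $L^2(J)$, the right-hand side is at most $CM_J\|y\|(\|y\|+\|\chi z\|)$. Hence $\|\chi z\|\le CM_J\|y\|$, and $\min_Jr\le\|\chi r\|/\|\chi\|\le CM_J\|y\|$. It remains to use $\sup_Jr\le R_J\min_Jr$.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Decay}}
Let $q$ be given by Lemma~\ref{Lem:Growth}; we prove the proposition with the exponent $q/3$. Cover $I$ by at most $2\ell$ unit intervals $J\subset\bar I$, so that $\sum_J\|\varphi_i\|_{L^2(J)}^2\ge1$. Since $\ell|\Delta|\le C$, it suffices to show that for each $J=[u,u+1]$,
\begin{equation}\label{Eq:Block}
\Sigma_J:=\E\Big[\sum_{a_i\in\Delta}\|\varphi_i\|_{L^2(J)}^2\,c(\varphi_i)^{q/3}\Big]\le C|\Delta|\;.
\end{equation}

\emph{Step 1: a pathwise bound.} Given $a$, let $r^-$ and $r^+$ be the amplitudes of solutions that satisfy the left and the right boundary condition respectively. Set
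$$D_a:=\sup_{t\in\bar I,\,t\le u}\Big(e^{\beta(u-t)}\frac{r^-(t)}{r^-(u)}\Big)\times\sup_{t\in\bar I,\,t\ge u+1}\Big(e^{\beta(t-u-1)}\frac{r^+(t)}{r^+(u+1)}\Big)\;.$$
The two factors are at least $1$, they are independent, and they only involve the noise outside $J$. Lemma~\ref{Lem:Growth} and reflection give $\E[D_a^q]\le C$.

Suppose that $a$ is an eigenvalue, with normalized eigenfunction $\varphi$. Then $r_\varphi$ is proportional to both $r^-$ and $r^+$. By Lemma~\ref{Lem:Mass}, we have $r_\varphi(t)\le c_0e^{-\beta|t-u|}$ on $I$, with $c_0:=CM_JR_JD_a$. Jensen's inequality yields
$$e^{\beta|U(\varphi)-u|}\le\int e^{\beta|t-u|}\varphi(t)^2dt\le2c_0^2/\beta\;.$$
Thus $c(\varphi)\le2c_0^3/\beta$ and, since $q<1$,
\begin{equation}\label{Eq:Pathwise}
c(\varphi)^{q/3}\le C\,M_JR_J\,D_a^q\;.
\end{equation}

\emph{Step 2: spectral averaging.} Write $\xi=\xi^0+s\un_J$ with $s:=\xi(J)$. The variable $s$ is independent of $\xi^0$ and has the standard Gaussian density $g$. We freeze $\xi^0$, regard $s$ as a parameter, and write $M_s$ and $R_s$ for $M_J$ and $R_J$. By first order perturbation theory, $s\mapsto a_i(s)$ has derivative $\|\varphi_i\|_{L^2(J)}^2>0$. Let $S_a$ be the set of those $s$ for which $a$ is an eigenvalue. The changes of variables $a=a_i(s)$ and \eqref{Eq:Pathwise} give
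\begin{equation}\label{Eq:Averaging}
\Sigma_J\le C\int_\Delta\E\Big[D_a^q\sum_{s\in S_a}F(s)\Big]da\;,\qquad F(s):=g(s)M_sR_s\;.
\end{equation}

\emph{Step 3: from the sum to an integral.} A value $s$ belongs to $S_a$ if and only if the phase at $u+1$ of the solution coming from the left agrees, modulo $\pi$, with that of the solution coming from the right. The latter does not depend on $s$. By \eqref{Eq:Deriv}, the derivative in $s$ of the former is $-r(u+1)^{-2}\int_Jy^2\in[-R_s^2,0)$. For $s\in S_a$, define $s^+>s$ by $\int_s^{s^+}R_v^2\,dv=\pi$. The intervals $[s,s^+)$ are then disjoint. On each of them, $F(s)$ is at most the minimum of $F$ plus its total variation, so that
$$\sum_{s\in S_a}F(s)\le\int_\R\Big(\frac1\pi F(v)R_v^2+|F'(v)|\Big)dv\;.$$
Here $F$ is locally Lipschitz. Indeed, $M_s$ is $1$-Lipschitz in $s$, and Duhamel's formula gives $\|\partial_s\cT(t,t')\|\le R_s^2$ for $t,t'\in J$, whence $|\partial_sR_s|\le R_s^2$. Since $M_s\ge1+|s|$, we get $|F'|\le(|s|+1+R_s)F\le2M_sR_sF$. Therefore
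$$\sum_{s\in S_a}F(s)\le3\int_\R g(v)M_v^2R_v^3\,dv\;.$$
The right-hand side only depends on the noise in $J$, so it is independent of $D_a$. Its expectation is $3\,\E[M_J^2R_J^3]$, which is bounded by \eqref{Eq:R}. Inserting this into \eqref{Eq:Averaging} proves \eqref{Eq:Block}.\qed

\section{The limiting intensity}\label{Sec:Intensity}

\subsection{A change of measure}

\begin{lemma}\label{Lem:Mart}
For every initial phase $x$, the process $\mu_a(-\theta(t))/r(t)^2$, $t\ge0$, is a martingale.
\end{lemma}

\begin{proof}
By \eqref{Eq:Deriv}, $\Phi:x\mapsto\theta(t)$ is a diffeomorphism of $\R/\pi\Z$ with derivative $r(t)^{-2}$. By reflection about $t/2$, the map $v\mapsto-\Phi^{-1}(-v)$ has the law of $\Phi$. Let $\phi$ be continuous on $\R/\pi\Z$. The substitution $v=-\Phi(x)$ and the invariance of $\mu_a$ give
$$\int\phi(-x)\,\E_x\Big[\frac{\mu_a(-\theta(t))}{r(t)^2}\Big]dx=\E\int\phi\big(-\Phi^{-1}(-v)\big)\mu_a(v)\,dv=\int\phi\,\mu_a\;.$$
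The expectation on the left is continuous in $x$ by \eqref{Eq:R}, so it equals $\mu_a(-x)$ for every $x$. We conclude by the Markov property.
\end{proof}

By reflection, $\mu_a(\theta(-t))/r(-t)^2$ is a martingale too, and it is independent of the first one. We can thus define a probability measure $\Q_a$ on two-sided solutions as follows. If $F$ only depends on the restriction to $[-s,t]$, where $s,t\ge0$, then
\begin{equation}\label{Eq:Q}
\Q_a[F]:=\frac1{Z_a}\int_0^\pi\sin^2x\;\E_x\Big[\frac{\mu_a(\theta(-s))}{r(-s)^2}\,\frac{\mu_a(-\theta(t))}{r(t)^2}\,F\Big]dx\;,
\end{equation}
where $Z_a:=\int_0^\pi\mu_a(x)\mu_a(-x)\sin^2x\,dx$. By Lemma~\ref{Lem:mu}, $Z_a$ tends to a positive constant.

\begin{lemma}[Convergence of the shape]\label{Lem:Shape}
Almost surely $\int(1+|t|)Y(t)^2dt<\infty$. Moreover, let $a=a(L)\in\Delta$ and let $I'=I'(L)$ be an interval whose ends tend to $-\infty$ and $+\infty$. Under $\Q_a$, the pair $(U(y\un_{I'}),w(y\un_{I'}))$ converges in law to $(U(Y),w(Y))$.
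\end{lemma}

\begin{proof}
Fix $T>0$. We first show that on $[-T,T]$ the measure $y^2dt$ converges in law under $\Q_a$ to $\kappa Y^2dt$, with $\kappa=1$ in the Bulk regime and $\kappa=1/2$ in the Crossover regime. Take $s=t=T$ in \eqref{Eq:Q}. The weight is bounded in $L^2$ by \eqref{Eq:R}. It is therefore enough to find, for each fixed $x$, the joint limit of the weight and of $y^2dt$ under the original measure.

\smallskip
\emph{Bulk regime.} The solution is pathwise continuous in $a$, and $a\to a_0$, so the limit is given by $\Q_{a_0}$. Under this measure, $\theta(0)$ has density $\mu(x)\mu(-x)\sin^2x/Z_{a_0}$, and the two half-lines are independent given $\theta(0)$. By Girsanov's theorem, for $t\ge0$,
$$dB=\Big(\sin^2\theta\,\frac{\mu'}{\mu}(-\theta)-\sin2\theta\Big)dt-d\bar B\;,$$
where $\bar B$ is a Brownian motion. Substituting this into \eqref{Eq:theta} and \eqref{Eq:r} shows that $(\pi-\theta(t),2\ln r(t))$ solves \eqref{Eq:Adjoint}. By reflection, so does $(\theta(-t),2\ln r(-t))$. Hence $y$ has the law of $Y$ under $\Q_{a_0}$.

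\smallskip
\emph{Crossover regime.} Let $\phi$ be one of the functions $\sin2\theta$, $\cos2\theta$, $\cos4\theta$. Apply It\^o's formula to a periodic primitive of $\phi$. By \eqref{Eq:theta}, $\omega\int_0^t\phi(\theta)$ is the sum of a bounded term and of a martingale with bounded bracket on $[0,T]$. Thus
$$\E_x\Big[\sup_{0\le t\le T}\Big|\int_0^t\phi(\theta)\Big|\Big]\le C/\omega\to0\;.$$
Consequently the drift and the bracket of $\ln r$ both converge to $t/8$, uniformly on $[0,T]$ and in probability. By the Dubins--Schwarz theorem and reflection, $\ln r$ converges in law in $C([-T,T])$ to $|t|/8+\cB(t)/\sqrt8$. The same estimate shows that $\sin^2\theta\,dt\to\frac12dt$ weakly, in probability. So $y^2dt=r^2\sin^2\theta\,dt$ has, jointly with $r$, the same limit as $\frac12r^2dt$. Since $\mu_a\to1/\pi$, the weight converges to a constant times
$$\exp\Big(-\frac{\cB(-T)}{\sqrt2}-\frac T4\Big)\exp\Big(-\frac{\cB(T)}{\sqrt2}-\frac T4\Big)\;.$$
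This is the Cameron--Martin density that adds $-|t|/\sqrt2$ to $\cB(t)$. It turns the limit of $\ln r$ into $-|t|/8+\cB(t)/\sqrt8=\ln Y(t)$, whatever the value of $x$.

\smallskip
\emph{Tails.} In both regimes, for every integer $j\ge0$, \eqref{Eq:Q}, \eqref{Eq:R} and Lemma~\ref{Lem:Growth} give
$$\Q_a\Big[\sup_{[j,j+1]}r^{2-q}\Big]\le C\sup_x\E_x\big[r(j)^{-q}\big]\,\E\big[R_{[j,j+1]}^4\big]\le Ce^{-\delta j}\;.$$
The same bound holds on $[-j-1,-j]$. As $v\mapsto v^{1-q/2}$ is subadditive, for integer $T$ we get
$$\Q_a\Big[\Big(\int_{|t|>T}(1+|t|)\,y^2dt\Big)^{1-q/2}\Big]\le C\sum_{j\ge T}(j+2)e^{-\delta j}\;,$$
which tends to $0$ as $T\to\infty$, uniformly in $L$. This proves the first assertion in the Bulk regime; in the Crossover regime it follows from $\cB(t)=o(t)$. Together with the local convergence, it also shows that $(1+|t|)y^2\un_{I'}dt$ converges in law to $\kappa(1+|t|)Y^2dt$, for the weak topology on finite measures. The center of mass and the shape are continuous functions of this non-zero measure.
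\end{proof}

\subsection{Proof of Proposition \ref{Prop:Intensity}}
We may assume that $f\ge0$. Write $I=(t_0,t_1)$, fix $u\in I$ and freeze the noise. To $(a,v)\in\R\times[0,\pi)$ we associate the solution at energy $a$ with $\theta(u)=v$ and $r(u)=1$. Consider the map
$$(a,v)\longmapsto(\theta(t_0),\theta(t_1))\in(\R/\pi\Z)^2\;.$$
The preimages of $(x,x')$ are in bijection with the eigenvalues of $H_I$ for these boundary conditions. The corresponding eigenfunctions are $\varphi=\pm y/\|y\|$, with norms in $L^2(I)$, so that $\varphi(u)^2=\sin^2v/\|y\|^2$. By \eqref{Eq:Deriv}, the absolute value of the Jacobian is
$$\frac{\int_{t_0}^uy^2+\int_u^{t_1}y^2}{r(t_0)^2\,r(t_1)^2}=\frac{\|y\|^2}{r(t_0)^2\,r(t_1)^2}\;.$$
For any measurable $G\ge0$ which is even in its second argument, the area formula gives
\begin{multline*}
\iint\mu(x)\mu(-x')\sum_i\varphi_i(u)^2\,G(a_i,\varphi_i)\,dx\,dx'\\
=\int_\R\int_0^\pi\sin^2v\;\frac{\mu(\theta(t_0))}{r(t_0)^2}\,\frac{\mu(-\theta(t_1))}{r(t_1)^2}\;G\Big(a,\frac y{\|y\|}\Big)\,dv\,da\;.
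\end{multline*}
Take expectations and integrate over $u\in I$; the factor $\varphi_i(u)^2$ disappears. For $a\in\Delta$ we have $\mu=(1+o(1))\mu_a$ uniformly, by Lemma~\ref{Lem:mu}. After a translation by $u$ we recognize \eqref{Eq:Q}, and obtain
$$\E\Big[\int_\cX f\,d\cN_I\Big]=(1+o(1))\int_\Delta\int_IZ_a\,\Q_a\Big[f\Big(\ell\,\nb(a_0)(a-a_0),\frac{u+U}\ell,w\Big)\Big]du\,da\;,$$
where $U$ and $w$ are the center of mass and the shape of $y\un_{I-u}$.

Take $\ell\,\nb(a_0)(a-a_0)\in[-h,h]$ and $u/\ell\in K$ as new variables. When they are fixed, with $u/\ell$ in the interior of $K$, Lemma~\ref{Lem:Shape} shows that $U/\ell\to0$ in probability and that the law of $w$ tends to $\sigma$. By dominated convergence, the proposition holds up to the constant factor $\lim Z_a/\nb(a_0)$. For $f=1$, the left-hand side is $\E[N_I(\Delta)]$, which tends to $2h|K|$ by Proposition~\ref{Prop:Wegner}. This factor is therefore equal to $1$.\qed

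\appendix

\section{Integral formulas}\label{App}

The formulas below are classical~\cite{FL,Halperin}, and the appendix of~\cite{DL} contains similar computations.

\begin{proof}[Proof of Lemma \ref{Lem:mu}]
Between two zeros of $y$, the process $X=\cot\theta$ solves $dX=-V'(X)dt+dB$, with $V(x):=(\omega+a)x+\omega x^3/3$. The function
$$f(x):=\int_0^\infty e^{2V(x-v)-2V(x)}dv$$
satisfies $\frac12f'+V'f=\frac12$, hence the stationary Fokker--Planck equation of $X$. We let $\mu_a(\theta)$ be proportional to $f(\cot\theta)/\sin^2\theta$. The substitution $v=s\sin^2\theta/(2\omega)$ gives
\begin{equation}\label{Eq:mu}
\mu_a(\theta)\propto\int_0^\infty\exp\Big(-s\Big[1+\frac a\omega\sin^2\theta-\frac s{2\omega}\sin^3\theta\cos\theta+\frac{s^2}{12\omega^2}\sin^6\theta\Big]\Big)ds\;.
\end{equation}
Since $c^2-cp+p^2/3\ge c^2/8+p^2/24$ for all real $c$ and $p$, the bracket is at least
$$\Big(1+\frac a\omega\Big)\sin^2\theta+\frac18\cos^2\theta+\frac{s^2}{96\,\omega^2}\sin^6\theta\;.$$
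This exceeds $1/16$ for all $s$ in the Crossover regime. It does so for all large $s$ in the Bulk regime, as one sees by treating small values of $\sin\theta$ separately. By dominated convergence, the integral \eqref{Eq:mu} is smooth and positive on $\R/\pi\Z$. It is jointly continuous in $(a,\theta)$, and it tends to $1$ uniformly in the Crossover regime. The density $\mu_a$ solves the stationary Fokker--Planck equation of \eqref{Eq:theta} on $(0,\pi)$, hence on the whole circle by smoothness. The coefficients being smooth and the circle compact, $\mu_a$ is invariant.

It remains to compute $\int b\,\mu_a$. From now on, $X$ is a random variable with density proportional to $f$. With $x=\cot\theta$ and $\psi(x):=x/(1+x^2)$, we have $b=\omega x+\frac12\psi'-V'\psi$, and therefore
$$bf=\omega xf+\tfrac12(\psi f)'-\tfrac12\psi\;.$$
As $\psi$ is odd and $\psi f$ vanishes at infinity, $\int b\,\mu_a=\omega\lim_{A\to\infty}\E[X\un_{\{|X|\le A\}}]$. By continuity of $\mu_a$ at $0$, the function $x^2f(x)$ has the same finite limit at $\pm\infty$. So $A\,(\P(X>A)-\P(X<-A))\to0$, and we may replace $X\un_{\{|X|\le A\}}$ by $[X]_A:=\max(-A,\min(X,A))$. Now
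$$2V(x)-2V(x-v)=2(\omega+a)v+\omega v^3/6+2\omega v(x-v/2)^2\;.$$
Thus $X$ has the law of $G+v/2$, where $v>0$ has density proportional to $v^{-1/2}e^{-2(\omega+a)v-\omega v^3/6}$ and, given $v$, $G$ is a centered Gaussian variable. By symmetry of $G$ and dominated convergence,
$$\E\big[[X]_A\big]=\E\big[[G+v/2]_A-[G]_A\big]\longrightarrow\E[v]/2\;.$$
Finally $\omega+a=\sqrt\Eg\,\gl$, and the substitution $u=\sqrt\Eg\,v$ gives $\E[v]=\nu_\gl/\sqrt\Eg$. Hence $\int b\,\mu_a=\Eg\,\nu_\gl/2$.
\end{proof}

\end{document}
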